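# The exact error of optimal M-type approximation in relative entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böcherer and Geiger gave an algorithm for the M-type distribution closest to a target in relative entropy, and two upper bounds on its error. We determine the worst-case error exactly, with all extremal targets, for every alphabet size and every M. We replace both bounds by sharp ones. We also find the error of each individual target up to a factor independent of M. For infinite supports and memoryless sources we obtain exact asymptotics.

## 1. The problem and previous results

Logarithms are natural. A *target* is a probability vector $t_1\ge t_2\ge\dots>0$ with $n\le\infty$ entries, and $T_k=\sum_{i>k}t_i$. An *M-type* is a distribution $c/M$ with nonnegative integer counts $c_i$. We study

$$D_M(t)=\min_{p\text{ an M-type}}D(p\|t),\qquad D(p\|t)=\sum_i p_i\log\frac{p_i}{t_i}.$$

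This is the least error with which $t$ can be synthesized from a uniform seed taking $M$ values.

Böcherer and Geiger [1, Props. 3 and 4] find a minimizer greedily and prove

$$D_M(t)<\log\Big(1+\frac{n}{2t_nM^2}\Big)\qquad(n\le M),\tag{1}$$

$$D_M(t)<\frac{r\log r}{r-1}\Big(\frac{k}{4M}+T_k\Big),\qquad r=\frac1{1-T_k}+\frac e{t_1}\qquad(n>M),\tag{2}$$

where $k$ is the support size of the minimizer. They note that neither bound is tight. For $n=\infty$ they show that $D_M(t)\to0$, $k\to\infty$ and $k/M\to0$. For the Yule–Simon law with parameter $\rho$ they give a lower bound of order $M^{-2\rho}$.

The other relevant results that I know are these.

- **Algorithms.** Saad et al. [2] treat all $f$-divergences. For relative entropy, the minimizer is given by the identric-mean divisor method of apportionment [3, 4].
- **Worst case.** The empirical distribution of $M$ samples gives $D_M(t)\le\log(1+(n-1)/M)$ [5]. Reznik [6] treats covering radii of types in norms. For the opposite divergence $D(t\|p)$, Luo, Gabrys and Farnoud [7] recently found the exact worst case $\log\frac{M}{M-n+1}$, sharpening [8]. That is a different problem, since there no atom may be rounded to zero.
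- **Memoryless targets.** Yu and Tan [9] determine the limit of the normalized divergence and the threshold rate. The decay exponent of randomly drawn codes is known [10].

I know of no previous exact worst case for $D_M$, no sharp form of (1) or (2), and no exact asymptotics of $D_M$ for infinite supports or product targets.

## 2. New results

For $c\ge0$ and $x>0$ define

$$\ell(c,x)=c\log\frac cx-c+x,\qquad \phi(x)=\min_{c\in\mathbb Z_{\ge0}}\ell(c,x),\qquad\phi(0)=0.$$

For integers $b\ge0$ let

$$d_b=\exp\int_b^{b+1}\log y\,dy=\frac{(b+1)^{b+1}}{e\,b^b}\in(b,b+1).$$

Thus $d_0=1/e$ and $d_1=4/e$. Put $d_{-1}=0$, and write $\|x\|$ for the distance from $x$ to $\mathbb Z$.

Let $W(n,M)$ be the supremum of $D_M(t)$ over targets with at most $n$ atoms.

**Theorem 1 (exact worst case).** For all $n\ge2$ and $M\ge1$,

$$W(n,M)=\max_{b=0,\dots,M-1}\left\{\log\frac{n-1+e\,d_b}{M}-\frac{b(b+1)}M\log\Big(1+\frac1b\Big)\right\},\tag{3}$$

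where the last term is $0$ for $b=0$. The worst targets are exactly those proportional to $(e\,d_b,1,\dots,1)$ with $b$ a maximizer. Moreover:

- $W(n,M)\le n/(eM)$ always, and $W(n,M)\ge(n-1)/(eM)$ if $n\le eM$.
- $W(n,M)=\log(n/M)$ if $n\ge eM$.
- $W(n,M)\le(n-1)/(eM)+M^{-2}$ if $M\ge\max\{n,10\}$.

For $M\gg n$, this improves the sampling bound by a factor $e$. As an example, for $n=M=4$ the worst target is $(27,4,4,4)/39$, with error $0.2827\ldots$.

**Theorem 2 (sharp forms of (1) and (2)).**

**(a)** For $B>0$, the supremum of $D_M(t)$ over all $t,M$ with $n\le M$ and $n/(t_nM^2)\le B$ equals

$$\Psi(B)=\begin{cases}2u+\log(1-u),\quad u=\tfrac12\big(1-\sqrt{1-4B/e^2}\big),&B\le e-1,\\ \log B-(B-1)/e,&e-1\le B\le e,\\ 1/e,&B\ge e.\end{cases}$$

For $n\le M$ we even have $D_M(t)\le\Psi\big(M^{-2}\sum_i1/t_i\big)$. The least constant $\kappa$ such that

$$D_M(t)\le\log\Big(1+\kappa\,\frac n{t_nM^2}\Big)\quad\text{whenever }n\le M$$

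is $\kappa=z(z-1)/e=0.1922\ldots$, where $z>1$ solves $1/z+2\log z=1+1/e$.

**(b)** For every target and all $k,M\ge1$,

$$D_M(t)\le\log\frac1{1-T_k}+W(k,M)\le\log\frac1{1-T_k}+\frac k{eM}.\tag{4}$$

The first inequality is attained for every $k$, $M$ and prescribed $T_k\in[0,1)$.

When $k$ is the support size of a minimizer, the right side of (4) is strictly smaller than that of (2). Even for this choice of $k$, the constant $1/e$ cannot be lowered at any prescribed value of $T_k$.

For individual targets, define

$$\varepsilon_M=\frac1M\sum_i\phi(Mt_i),\qquad K(\alpha)=\int_0^\infty\phi(x)\,x^{-\alpha-1}dx\quad(|\alpha|<1).$$

We show in Section 3 that

$$K(\alpha)=\frac1{\alpha^2}\sum_{b\ge0}\Big(\int_b^{b+1}x^{-\alpha}dx-d_b^{-\alpha}\Big)\qquad(0<|\alpha|<1).\tag{5}$$

**Theorem 3 (individual targets).**

**(a)** For every target and every $M$, we have $\varepsilon_M\le D_M(t)\le3\varepsilon_M/t_1$. In particular,

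$$\frac1{3M^2}\sum_i\frac{\|Mt_i\|^2}{t_i}\le D_M(t)\le\frac3{t_1M^2}\sum_i\frac{\|Mt_i\|^2}{t_i}.$$

In the remaining parts, let $n=\infty$.

**(b)** $D_M(t)\sim\varepsilon_M$ as $M\to\infty$ along a set of density one. If $t_{i+1}/t_i^2\to\infty$, this holds along all integers.

**(c)** $\limsup_{M\to\infty} MD_M(t)\ge1/e$, with equality if and only if $t_{i+1}/t_i\to0$.

**(d)** Suppose that $N(y)=\#\{i:t_i\ge1/y\}$ is regularly varying with index $\alpha\in(0,1)$. Let $k$ be the support size of any minimizer. Then

$$D_M(t)\sim\alpha K(\alpha)\frac{N(M)}M,\qquad k\sim e^\alpha N(M).$$

The condition in (b) covers the Poisson, geometric and Yule–Simon laws. Poisson laws attain equality in (c). The Yule–Simon law has $t_i\sim\rho\,\Gamma(\rho+1)\,i^{-\rho-1}$, so (d) with $\alpha=1/(1+\rho)$ gives

$$D_M(t)\sim\alpha K(\alpha)\big(\rho\,\Gamma(\rho+1)\big)^{\alpha}M^{-\rho/(1+\rho)}.$$

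Finally, let $P$ be a nonuniform, strictly positive distribution on a finite alphabet. Put $\Lambda(\alpha)=\log\sum_aP(a)^\alpha$, and let $\mathcal G$ be the additive group generated by the numbers $\log(P(a)/P(a'))$.

**Theorem 4 (memoryless targets).** Fix $\alpha\in(-1,1)$. Put $R=-\Lambda'(\alpha)$, $V=\Lambda''(\alpha)$ and $h(u)=e^{-\alpha u}\phi(e^u)$. If $m\to\infty$ and $\log M=mR+o(\sqrt m)$, then

$$D_M(P^{\otimes m})=\big(K_m+o(1)\big)\frac{M^{\alpha-1}e^{m\Lambda(\alpha)}}{\sqrt{2\pi mV}}.$$

If $\mathcal G$ is dense, then $K_m=K(\alpha)$. If $\mathcal G=\eta\mathbb Z$ with $\eta>0$, then, for any letter $a_0$,

$$K_m=\eta\sum_{j\in\mathbb Z}h\big(\log M+m\log P(a_0)+j\eta\big),$$

which stays between two positive constants.

This covers every rate strictly between $H(P)$ and $-\Lambda'(-1)$. Higher rates are not treated. Some restriction is necessary, because the error is zero when $P$ is rational and $M$ is the $m$-th power of a common denominator.

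## 3. Two lemmas

Call an integer $c\ge0$ *nearest* to $x$ if $\ell(c,x)=\phi(x)$.

**Lemma 1.** Let $x>0$.

1. An integer $c\ge0$ is nearest to $x$ if and only if $d_{c-1}\le x\le d_c$. In that case $|c-x|<1$ and $c\le ex$.
2. For all $c\ge0$ we have $\ell(c,x)\le(c-x)^2/x$. For nearest $c$ we have $\phi(x)\ge(c-x)^2/(3x)$. Hence $\|x\|^2/(3x)\le\phi(x)\le\|x\|^2/x$.
3. $\phi(x)=x$ for $x\le1/e$. For all $x$, $\phi(x)\le\min\{x,\,1/(e^2x)\}\le1/e$.

*Proof.* (1) The difference $\ell(b+1,x)-\ell(b,x)=\log(d_b/x)$ increases with $b$. This gives the criterion, and then $c-1<x<c+1$. The bound $c\le ex$ is trivial for $c=0$. It follows from $x\ge d_0$ for $c=1$, and from $x>c-1\ge c/2$ for $c\ge2$.

(2) Taylor's formula gives

$$\ell(c,x)=q(c/x)\frac{(c-x)^2}x,\qquad q(v)=\frac{v\log v-v+1}{(v-1)^2}=\int_0^1\frac{(1-y)\,dy}{1+y(v-1)}.$$

The function $q$ is decreasing, with $q(0)=1$ and $q(e)=(e-1)^{-2}>1/3$. The claims follow.

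(3) Since $\ell(0,x)=x$, it remains to prove $x\phi(x)\le e^{-2}$ for $x\ge1/e$.

On $[1/e,1]$, the derivative of $x\ell(1,x)$ is $2x-2-\log x$. This is convex and nonpositive at both endpoints. So $x\ell(1,x)$ decreases from its value $e^{-2}$ at $1/e$.

For $x\ge1$ let $b=\lfloor x\rfloor$. If $x-b\le0.48$, then $b/x\ge2/3$. Since $q(2/3)=3-6\log\frac32<0.57$, we get $x\ell(b,x)\le0.57\cdot0.48^2<0.132$. Otherwise $q(1)=1/2$ gives $x\ell(b+1,x)\le0.52^2/2=0.1352$. Both numbers are below $e^{-2}=0.13533\ldots$. ∎

Part 3 shows that $K(\alpha)$ is finite. To prove (5), note that on $[b,b+1]$ both $\phi(x)$ and $x\phi'(x)$ vanish at the endpoints. The function $x\phi'(x)$ has slope $1$ and a single jump, of size $-1$, at $d_b$. Two integrations by parts give

$$\alpha^2\int_b^{b+1}\phi(x)x^{-\alpha-1}dx=\int_b^{b+1}x^{-\alpha}dx-d_b^{-\alpha}.$$

Summing over $b$ proves (5).

The next lemma is the Lagrangian form of the divisor method. The idea is standard in apportionment [3, 4, 11]. We use it to study the optimal value as a function of the target. Put

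$$F(s)=\sum_i\phi(st_i),\qquad\psi(\lambda)=\lambda-1-\log\lambda\ge0,$$

and note that $\ell(M,s)=M\psi(s/M)$.

**Lemma 2.** For every target and every $M$,

$$MD_M(t)=\max_{s>0}\{F(s)-\ell(M,s)\}.\tag{6}$$

If $\sum c_i=M$ and, for some $s$, each $c_i$ is nearest to $st_i$, then $c/M$ is a minimizer. There is a maximizer $s\ge M/e$ in (6) for which every minimizer has this form.

*Proof.* For counts with sum $M$ and any $s>0$, expansion gives

$$\sum_i\ell(c_i,st_i)=MD(c/M\|t)+\ell(M,s).\tag{7}$$

The left side is at least $F(s)$, with equality exactly when each $c_i$ is nearest to $st_i$. It therefore suffices to find one pair $(c,s)$ with equality and $s\ge M/e$.

Choose $M$ pairs $(i,b)$, with $b\ge0$, having the smallest values of $d_b/t_i$. This is possible because only finitely many values lie below any bound. Let $s$ be the largest chosen value, and let $c_i$ count the chosen pairs with first entry $i$. Then $d_{c_i-1}\le st_i\le d_{c_i}$, so $c_i$ is nearest to $st_i$. Also $M=\sum c_i\le es$ by Lemma 1(1). ∎

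## 4. Proof of Theorem 1

Substituting $x=st$ in (6) gives

$$MW(n,M)=\sup_{x\in[0,\infty)^n\setminus\{0\}}G(x),\qquad G(x)=\sum_i\phi(x_i)-\ell\Big(M,\sum_ix_i\Big).$$

The function $G$ is continuous and tends to $-\infty$ as $\sum x_i$ tends to $0$ or $\infty$. So the supremum is attained, and the worst targets are exactly the normalized maximizers. Let $x$ be a maximizer.

**Step 1: every coordinate lies in $\{d_0,\dots,d_{M-1}\}$.** Fix all coordinates except $x_i$, and let $\sigma$ be their sum. For $x_i\in[d_{c-1},d_c]$,

$$G=\text{const}+M\log(\sigma+x_i)-c\log x_i.$$

For $c=0$ this is strictly increasing. So all coordinates of $x$ are at least $d_0$, and in particular $\sigma>0$. For $c\ge M$ it is strictly decreasing, so $x_i\le d_{M-1}$. For every $c\ge1$ it is strictly convex in $\log x_i$, so it has no maximum in the interior of the interval.

**Step 2: at most one coordinate exceeds $d_0$.** Suppose that $x_i,x_j\ge d_1=4/e$ with $i\ne j$. Lemma 1(3) gives $\phi(x_i)+\phi(x_j)\le1/(2e)$. Replace this pair by $1/e$ and $x_i+x_j-1/e$. The total is unchanged, and the new pair contributes at least $\phi(1/e)=1/e$. This contradicts maximality.

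**Step 3: the value.** Up to order, $x=(d_b,1/e,\dots,1/e)$ with $0\le b<M$. For any such vector, with $s=d_b+(n-1)/e$,

$$G(x)=\frac{n-1}e+\ell(b,d_b)-\ell(M,s)=M\log\frac{es}M-b\log\frac{e\,d_b}b.$$

Since $e\,d_b/b=(1+1/b)^{b+1}$ for $b\ge1$, this proves (3) and the description of the worst targets.

**Step 4: the three estimates.** The bound $\phi\le1/e$ gives $G\le n/e$. Put $y=M-(n-1)/e$. If $n\le eM$, then $y>0$ and $G(y,1/e,\dots,1/e)\ge(n-1)/e$.

If $n\ge eM$, use $G(x)\le\min\{s,n/e\}-\ell(M,s)$ with $s=\sum x_i$. The right side increases up to $s=n/e$ and decreases afterwards. Its maximum is $M\log(n/M)$, which $G$ attains at $b=0$.

Finally let $M\ge\max\{n,10\}$, so that $y>M/2$. At a maximizer,

$$G(x)-(n-1)/e=\phi(d_b)-\ell(M,\,M-y+d_b).$$

If $d_b\ge y/2$, this is at most $4/(e^2M)<1/M$. Otherwise $M-y+d_b<3M/4$, and it is at most $1/e-M\psi(3/4)<0$. ∎

## 5. Proof of Theorem 2

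### Part (a)

**Upper bound.** Assume $n\le M$ and $M^{-2}\sum1/t_i\le B$. The latter holds whenever $n/(t_nM^2)\le B$. Lemma 1(3) and (6) give

$$D_M(t)\le\max_{\lambda>0}f(\lambda),\qquad f(\lambda)=\min\Big\{\frac B{e^2\lambda},\frac1e\Big\}-\psi(\lambda).$$

If $B\ge e$, the maximum is $f(1)=1/e$.

Let $B\le e$. Then $f$ increases on $(0,B/e]$. Beyond $B/e$, its derivative has the sign of $\lambda(1-\lambda)-B/e^2$. At $\lambda=B/e$ this quadratic equals $B(e-1-B)/e^2$. There are two cases.

- If $B\le e-1$, the maximum is at the larger root of the quadratic.
- If $e-1\le B\le e$, then $B/e>1/2$, and the maximum is at $\lambda=B/e$.

Substitution gives $\max f=\Psi(B)$ in both cases.

**Sharpness.** Let $B\le e$, let $\lambda$ maximize $f$, and put $u=B/(e^2\lambda)$. Then $u\le1/e<\lambda$. For large $M$ take

$$n=\lfloor euM\rfloor\le M,\qquad t_2=\dots=t_n=\frac1{e\lambda M},\qquad t_1=1-\frac{n-1}{e\lambda M}.$$

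Here $t_1\to1-u/\lambda>0$, so this is a target, and $n/(t_nM^2)\le B$. Taking $s=\lambda M$ in (6) gives

$$D_M(t)\ge\frac{n-1}{eM}-\psi(\lambda)\longrightarrow u-\psi(\lambda)=\Psi(B).$$

The examples for $B=e$ also serve for $B>e$.

**The constant $\kappa$.** We claim that

$$e^{u+1-\lambda}\le1/\lambda+\kappa e^2u\qquad(\lambda>0,\ 0\le u\le1/e).\tag{8}$$

By convexity in $u$, it suffices to check the endpoints. At $u=0$, (8) says $\psi(\lambda)\ge0$. At $u=1/e$, it says

$$\lambda+\log\big(1/\lambda+z(z-1)\big)\ge1+1/e.$$

The left side has derivative $1-1/(\lambda+z(z-1)\lambda^2)$, which is increasing and vanishes at $\lambda=1/z$. Its minimum is therefore $1/z+2\log z=1+1/e$. This proves (8).

Multiply (8) by $\lambda$ and take $u=\min\{B/(e^2\lambda),1/e\}$. This gives $e^{f(\lambda)}\le1+\kappa B$, with equality at $B=e/z$, $\lambda=1/z$. Hence $\Psi(B)\le\log(1+\kappa B)$, with equality at $B=e/z$. Since $\Psi$ is the exact supremum, $\kappa$ is optimal. Numerically $z\approx1.379$.

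### Part (b)

Let $\tilde t$ be $t$ conditioned on its first $k$ atoms. For $p$ supported on these atoms,

$$D(p\|t)=D(p\|\tilde t)-\log(1-T_k).$$

With Theorem 1 and $W(1,M)=0$, this proves (4).

For attainment, fix $T\in[0,1)$. Take a maximizer $x$ of $G$ in dimension $k$, with total $s$; for $k=1$ take $x=(M)$. Append finitely many coordinates, each below $1/e$, with total $sT/(1-T)$. Since $\phi$ is the identity on these coordinates, $G$ increases by exactly $-M\log(1-T)$. The original coordinates are at least $1/e$, so the normalized vector has $T_k=T$. By (6), it attains the first bound in (4).

To compare with (2), note that $\omega(r)=r\log r/(r-1)$ is increasing. From $r>1/(1-T_k)$ we get $\omega(r)T_k\ge-\log(1-T_k)$. From $r\ge1+e$ we get $\omega(r)/4>0.44>1/e$. So (4) is strictly smaller.

For the last assertion, let $k\le M$ and start from the vector $(M-k+1,1/e,\dots,1/e)$ of length $k$. Append small coordinates as above and normalize, so that $T_k=T$. By Lemma 2, the counts $(M-k+1,1,\dots,1,0,\dots,0)$, of support size $k$, are optimal. Their divergence is

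$$\log\frac1{1-T}+\frac{k-1}M+\log\Big(1-\Big(1-\frac1e\Big)\frac{k-1}M\Big).$$

As $k\to\infty$ with $k/M\to0$, the last two terms sum to $(1+o(1))\,k/(eM)$. ∎

## 6. Proof of Theorem 3

The key estimate is that, for every $j\ge1$,

$$\varepsilon_M\le D_M(t)\le\varepsilon_M+\frac1{t_1}\Big(\frac{j-1}M+\sqrt{3T_j\varepsilon_M}\Big)^2.\tag{9}$$

The lower bound is (6) at $s=M$.

For the upper bound, put $x_i=Mt_i$ and choose $c_i$ nearest to $x_i$ for $i\ge2$. Only finitely many of these counts are nonzero. Let $\Delta=\sum_{i\ge2}(c_i-x_i)$, so that $x_1-\Delta=M-\sum_{i\ge2}c_i$ is an integer. We construct counts with sum $M$ and

$$\sum_i\ell(c_i,x_i)\le F(M)+\Delta^2/x_1.\tag{10}$$

If $\Delta\le x_1$, take $c_1=x_1-\Delta$. Lemma 1(2) gives (10).

If $\Delta>x_1$, take $c_1=0$, which costs $x_1$. Since each $c_i-x_i<1$, more than $\Delta$ indices $i\ge2$ have $c_i>x_i$. Decrease $\Delta-x_1$ of these counts by one. Each decreased count lies in $(x_i-1,x_i)$, so it costs less than $1$. The total is at most $F(M)+\Delta\le F(M)+\Delta^2/x_1$, and (10) holds again.

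Lemma 1 and the Cauchy–Schwarz inequality give

$$|\Delta|\le j-1+\sum_{i>j}\sqrt{3x_i\phi(x_i)}\le j-1+M\sqrt{3T_j\varepsilon_M}.$$

Together with (10), and (7) at $s=M$, this proves (9).

**(a)** Take $j=1$ in (9), so that $T_1=1-t_1$. Then apply Lemma 1(2).

**(b)** Along any sequence with $M^2\varepsilon_M\to\infty$, (9) gives $\limsup D_M(t)/\varepsilon_M\le1+3T_j/t_1$. Letting $j\to\infty$ shows that $D_M(t)\sim\varepsilon_M$ along that sequence.

Let $E_L=\{M:M^2\varepsilon_M\le L\}$. For $M\in E_L$ and every $i$, Lemma 1(2) gives $\|Mt_i\|\le\delta_i:=\sqrt{3Lt_i}$. Each integer is within $\delta_i$ of at most $2\delta_i/t_i+1$ multiples of $t_i$. Hence $E_L$ has upper density at most $2\delta_i+t_i$. Letting $i\to\infty$ shows that $E_L$ has density zero.

Choose integers $X_1<X_2<\cdots$ such that $|E_L\cap[1,X]|\le X/L$ for $X\ge X_L$. The sets $E_L$ increase with $L$, so $\bigcup_L\big(E_L\cap[X_L,X_{L+1})\big)$ has density zero. Outside this set, $M^2\varepsilon_M\to\infty$.

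Now suppose $t_{i+1}/t_i^2\to\infty$. For large $M$, let $i$ be the last index with $Mt_i>1/e$. Then $i\to\infty$ and $\varepsilon_M\ge t_{i+1}$. Therefore $M^2\varepsilon_M\ge t_{i+1}/(e^2t_i^2)\to\infty$ along all integers.

**(c)** For $M=\lfloor1/(et_i)\rfloor$ and $i\to\infty$,

$$MD_M(t)\ge F(M)\ge M(t_i+t_{i+1})=\frac{1+o(1)}e\Big(1+\frac{t_{i+1}}{t_i}\Big).$$

This proves the inequality, and shows that equality forces $t_{i+1}/t_i\to0$.

Conversely, assume $t_{i+1}/t_i\to0$. For large $M$, choose $i$ with $\sqrt{t_it_{i+1}}\le1/M<\sqrt{t_{i-1}t_i}$. Comparison with geometric series gives $\sum_{l>i}t_l=O(t_{i+1})$ and $\sum_{l<i}1/t_l=O(1/t_{i-1})$. By Lemma 1(3),

$$F(M)\le\frac1e+O(Mt_{i+1})+O\Big(\frac1{Mt_{i-1}}\Big)=\frac1e+o(1).$$

Then (9) gives $\limsup MD_M(t)\le(1+3T_j/t_1)/e$. Let $j\to\infty$.

**(d)** We use the counting-function method of Karlin's occupancy scheme [12]. Almost everywhere, $\phi'(x)=1-c/x$ with $c$ nearest to $x$. So $|\phi'(x)|\le\min\{2,1/x\}$, and Fubini's theorem gives

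$$\frac{F(M)}{N(M)}=\int_0^\infty\phi'(x)\,\frac{N(M/x)}{N(M)}\,dx.$$

The ratio in the integrand tends to $x^{-\alpha}$.

Fix $0<\delta<\min\{\alpha,1-\alpha\}$. The function $N$ is locally bounded and at least $1$ on $[1/t_1,\infty)$. Potter's bound [13, Thm. 1.5.6] therefore gives a constant $C$ such that

$$N(y/x)/N(y)\le C\max\{x^{-\alpha-\delta},x^{-\alpha+\delta}\}$$

whenever $y$ and $y/x$ are at least $1/t_1$. Below $1/t_1$, $N$ vanishes. Dominated convergence and integration by parts now yield

$$\frac{F(M)}{N(M)}\longrightarrow\int_0^\infty\phi'(x)x^{-\alpha}dx=\alpha K(\alpha)>0.$$

In particular $M^2\varepsilon_M\to\infty$. By the first paragraph of (b), $D_M(t)\sim F(M)/M$.

For the support size, let $c/M$ be a minimizer and take $s\ge M/e$ from Lemma 2. By dominated convergence,

$$|M-s|\le\sum_i|c_i-st_i|\le\sum_i\min\{1,2st_i\}=o(s).$$

So $s\sim M$. We have $c_i>0$ when $st_i>1/e$, and $c_i=0$ when $st_i<1/e$. Hence, for each $\gamma\in(0,1)$ and all large $M$,

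$$N((1-\gamma)eM)\le k\le N((1+\gamma)eM).$$

Regular variation gives $k\sim e^\alpha N(M)$. ∎

*Remark.* The order $1/t_1$ in (a) is necessary. The uniform target on $M+1$ atoms has $D_M(t)=\log(1+1/M)$, while $\varepsilon_M\le M^{-2}$.

## 7. Proof of Theorem 4

We use exponential tilting, as in Bahadur and Ranga Rao [14]. Let $P_\alpha(a)=P(a)^\alpha e^{-\Lambda(\alpha)}$. Let $S_m$ be a sum of $m$ independent copies of $-\log P(X)$, where $X\sim P_\alpha$. Each summand has mean $R$ and variance $V>0$. For the target $P^{\otimes m}$,

$$F(s)=s^\alpha e^{m\Lambda(\alpha)}\,\mathbb E\,h(\log s-S_m).$$

Put

$$\delta_m=\frac{M^{\alpha-1}e^{m\Lambda(\alpha)}}{\sqrt{2\pi mV}},\qquad A_m(v)=\sqrt{2\pi mV}\;\mathbb E\,h(v-S_m).$$

Then (6) becomes

$$D_M(P^{\otimes m})=\max_{\lambda>0}\big\{\delta_m\lambda^\alpha A_m(\log M+\log\lambda)-\psi(\lambda)\big\}.\tag{11}$$

Since $(1-\alpha)R-\Lambda(\alpha)=D(P_\alpha\|P)>0$, we have $\delta_m\to0$.

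**Local limit theorems.** Write $g_m(v)=e^{-(v-mR)^2/(2mV)}$. We use two classical results.

- If $\mathcal G$ is dense, the summands are nonlattice. Stone's theorem [15] states that, for each fixed $w>0$ and uniformly in $v\in\mathbb R$,
$$\sqrt{2\pi mV}\,\Pr(v\le S_m<v+w)=w\,g_m(v)+o(1).$$
- If $\mathcal G=\eta\mathbb Z$, the summands have maximal span $\eta$. Gnedenko's theorem [16, §49] states that, uniformly in $v\in-m\log P(a_0)+\eta\mathbb Z$,
$$\sqrt{2\pi mV}\,\Pr(S_m=v)=\eta\,g_m(v)+o(1).$$

In both cases, unit intervals have probability $O(m^{-1/2})$ uniformly. The function $h$ is continuous, and $0\le h(u)\le e^{-(1-|\alpha|)|u|}$ by Lemma 1(3). Summing over unit intervals gives two facts. First, $A_m(v)\le C$ for all $m$ and $v$. Second, the contribution of $|v-S_m|>L$ to $A_m(v)$ tends to zero as $L\to\infty$, uniformly in $m$ and $v$.

Now let $v_m=\log M+o(1)$. On $[v_m-L,v_m+L]$, $g_m$ tends uniformly to $1$.

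In the nonlattice case, approximating $h$ on $[-L,L]$ by step functions gives $A_m(v_m)\to\int_{\mathbb R}h=K(\alpha)$.

In the lattice case, direct summation gives

$$A_m(v_m)=Q\big(v_m+m\log P(a_0)\big)+o(1),\qquad Q(v)=\eta\sum_{j\in\mathbb Z}h(v+j\eta).$$

The function $Q$ is continuous and periodic. It is positive because $h(u)>0$ for $u<0$. So it is uniformly continuous and lies between two positive constants. Thus in both cases

$$A_m(v_m)=K_m+o(1)\quad\text{whenever }v_m=\log M+o(1).\tag{12}$$

**The maximum in (11).** By Lemma 2 there is a maximizer $\lambda_m\ge1/e$. Since $D_M\ge0$,

$$\psi(\lambda_m)\lambda_m^{-\alpha}\le C\delta_m\to0.$$

On $[1/e,\infty)$, the function $\psi(\lambda)\lambda^{-\alpha}$ is continuous, vanishes only at $1$, and tends to infinity as $\lambda\to\infty$. Hence $\lambda_m\to1$.

Taking $\lambda=1$ in (11) gives a lower bound. Dropping $\psi(\lambda_m)$ gives an upper bound. Together,

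$$A_m(\log M)\le\frac{D_M(P^{\otimes m})}{\delta_m}\le\lambda_m^\alpha A_m(\log M+\log\lambda_m).$$

By (12), both sides equal $K_m+o(1)$. ∎
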